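# Most incompatible pairs of quantum measurements under jointly measurable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incompatible quantum measurements become compatible when enough noise is added to them. Designolle, Farkas and Kaniewski showed that in dimension $d$ the visibility $\frac12(1+1/\sqrt d)$ can always be retained if the noise is arbitrary, and that mutually unbiased bases allow no more. Arbitrary noise, however, may itself be incompatible. For jointly measurable noise their guarantee is only $\frac12+\frac1d+O(d^{-2})$. In this work we show that jointly measurable noise achieves $\frac12(1+1/\sqrt d)$ for all pairs of measurements in every sufficiently large dimension, and that the most incompatible pairs are then exactly the rank-one mutually unbiased ones. We obtain the same value in every dimension $d\ge3$ when one measurement is projective or has at most $d$ outcomes, which proves a conjecture of these authors. For unrestricted pairs and every $d\geq 3$, we show that the visibility can be kept above $\frac12(1+1/\sqrt{d+1})$.

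## I. Introduction

Two quantum measurements are compatible if both can be read off from the outcome of a single one. The failure of this property is necessary for Bell nonlocality and steering, and is therefore regarded as a resource [2]. One way to quantify it is to mix the measurements with noise and record the largest visibility at which they are compatible.

Resource theories single out two noise models. The *generalised* robustness $\eta^{\rm g}$ allows any pair of measurements as noise. The *jointly measurable* robustness $\eta^{\rm jm}$ [4, 5], like the original robustness of entanglement [3], allows only noise that contains no resource. Since $\eta^{\rm jm}\le\eta^{\rm g}$, a lower bound on $\eta^{\rm jm}$ is the stronger statement.

Designolle, Farkas and Kaniewski [1] proved that every pair in dimension $d$ satisfies $\eta^{\rm g}\ge\frac12(1+1/\sqrt d)$, with equality for mutually unbiased bases (MUBs). For jointly measurable noise they obtained

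$$\eta^{\rm jm}\ge\frac{2\sqrt{d^2+4d-4}}{3d-2+\sqrt{d^2+4d-4}}=\frac12+\frac1d+O(d^{-2}).\tag{1}$$

They also conjectured that no pair of rank-one projective measurements has a lower $\eta^{\rm jm}$ than MUBs.

The results on $\eta^{\rm g}$ have since been extended to a fixed number of outcomes [6] and to larger sets of measurements [7, 8]. For $\eta^{\rm jm}$, the minimum is known for qubit pairs [1] and for sets of dichotomic measurements in unrestricted dimension [7]. We are not aware of any improvement on Eq. (1). Our contributions are the following.

- We determine the minimum of $\eta^{\rm jm}$ when one measurement has $n$ outcomes and the other is arbitrary. This proves the conjecture of Ref. [1] in every dimension.
- We replace Eq. (1) by an explicit bound that is within $\frac14d^{-3/2}$ of the optimum for all $d\ge3$.
- For all sufficiently large $d$, we prove that the optimal bound on $\eta^{\rm g}$ holds for $\eta^{\rm jm}$ as well, and we find all pairs that attain it.

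Section II fixes the definitions and answers a side question of Ref. [1]. Section III constructs the parent measurements behind the first two results. Section IV derives the third from the dual problem, with the estimates given in the Appendix. Section V lists what remains open.

## II. Definitions and basic properties

### A. Incompatibility jointly measurable robustness

All dimensions and outcome sets are finite. A measurement (POVM) $A=\{A_a\}_a$ is a family of positive semidefinite operators summing to $\mathbb 1$. It is *rank-one* if all its non-zero elements have rank one. Two rank-one measurements with non-zero elements $A_a\propto|\varphi_a\rangle\langle\varphi_a|$ and $B_b\propto|\psi_b\rangle\langle\psi_b|$, for unit vectors in $\mathbb C^d$, are *mutually unbiased* if $|\langle\varphi_a|\psi_b\rangle|=1/\sqrt d$ for all $a,b$. They may have more than $d$ outcomes.

**Definition 1.** The robustness $\eta^{\rm jm}_{A,B}$ is the largest $\eta$ for which there are operators $G_{ab},H_{ab}\ge0$ with

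$$\sum_{a,b}G_{ab}=\mathbb 1,\qquad\sum_b(G_{ab}-H_{ab})=\eta A_a,\qquad\sum_a(G_{ab}-H_{ab})=\eta B_b.\tag{2}$$

Here $G$ is a parent of the noisy pair and $H$ is a subnormalised parent of the noise. The dual semidefinite program [1, Sec. III D], over Hermitian operators, is

$$\eta^{\rm jm}_{A,B}=\min\Big\{\operatorname{tr}N:\ 0\le X_a+Y_b\le N,\ \ \sum_a\operatorname{tr}(X_aA_a)+\sum_b\operatorname{tr}(Y_bB_b)\ge1\Big\}.\tag{3}$$

Both problems are strictly feasible, so both optima are attained. Adding the constraints $X_a,Y_b\ge0$ to Eq. (3) gives $\eta^{\rm g}_{A,B}$.

### B. Most incompatible measurements

Let $\chi^{\rm jm}(d;n_A,n_B)$ be the minimum of $\eta^{\rm jm}$ over pairs in dimension $d$ with $n_A$ and $n_B$ outcomes. Let $\chi^{\rm jm}(d)$ be its infimum over $n_A,n_B$.

We use two facts from Ref. [1, Secs. III D and III G]. First, $\eta^{\rm jm}$ does not decrease under post-processing of the outcomes, nor under pre-processing of both measurements by one unital completely positive map. Second, its value for two MUBs in dimension $n$ is

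$$\mu(2)=2(\sqrt2-1),\qquad\mu(n)=\frac12\Big(1+\frac1{\sqrt n}\Big)\quad(n\ge3).\tag{4}$$

### C. Relation to the probabilistic robustness

Restricting Eq. (2) to $H_{ab}=(1-\eta)p_aq_b\mathbb 1$, with probability distributions $p$ and $q$, defines the probabilistic robustness $\eta^{\rm p}\le\eta^{\rm jm}$. Ref. [1, Sec. III F] asks whether this inequality is strict for every incompatible pair. We show that it is.

Suppose that $\eta^{\rm p}=\eta^{\rm jm}=\eta<1$. Take an optimal $(G,H)$ with $H$ of the restricted form, and an optimal point of Eq. (3). Complementary slackness gives $(X_a+Y_b)H_{ab}=0$ and $(N-X_a-Y_b)G_{ab}=0$.

Label the outcomes so that $p_1q_1>0$. Then $X_1+Y_1=0$. Subtracting $X_1$ from every $X_a$ and adding it to every $Y_b$, we may assume $X_1=Y_1=0$, so that $X_a,Y_b\ge0$. Now

$$0\le\operatorname{tr}(X_aG_{1b})\le\operatorname{tr}[(N-Y_b)G_{1b}]=0.$$

As $\sum_bG_{1b}\ge(1-\eta)p_1\mathbb 1$, every $X_a$ vanishes. By symmetry so does every $Y_b$, which violates the last constraint in Eq. (3).

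## III. Lower bounds

### A. Fixed number of outcomes

**Theorem 1.** *Let $n\ge2$. If $A$ has at most $n$ non-zero elements, then $\eta^{\rm jm}_{A,B}\ge\mu(n)$ for every $B$, in every dimension.*

By Naimark's theorem, $A_a=V^\dagger A'_aV$ with $V$ an isometry and $A'$ projective. The POVM $B'_b=VB_bV^\dagger+\delta_{b,1}(\mathbb 1-VV^\dagger)$ satisfies $B_b=V^\dagger B_b'V$. By monotonicity we may therefore assume that $A$ consists of $n$ projectors, some possibly zero.

Let $n\ge3$, and write $A_a^\perp=\mathbb 1-A_a$ and $\Phi(M)=\sum_aA_aMA_a$. Our feasible point is

$$G_{ab}=\frac{(\mathbb 1+\sqrt nA_a)B_b(\mathbb 1+\sqrt nA_a)}{2(n+\sqrt n)},\qquad H_{ab}=\frac{n-1}{n-2}\sum_{c\ne a}\frac{K_{ac}B_bK_{ac}}{2(n+\sqrt n)},\qquad K_{ac}=A_c-\frac{A_a^\perp}{n-1}.\tag{5}$$

The parent $G$ is known. It comes from Haapasalo's instrument for a sharp measurement and the identity channel [4], and symmetrised versions appear in Refs. [1, 6]. The new ingredient is $H$, which shows that the resulting noise is always jointly measurable. For MUBs it reduces to the parent used in Refs. [1, 9].

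Positivity is clear. The marginals of $G$ are

$$\sum_bG_{ab}=\frac{\mathbb 1+(n+2\sqrt n)A_a}{2(n+\sqrt n)},\qquad\sum_aG_{ab}=\frac{n\Phi(B_b)+(n+2\sqrt n)B_b}{2(n+\sqrt n)}.$$

For $H$ we use the identities

$$\sum_{c\ne a}K_{ac}MK_{ac}=\sum_{c\ne a}A_cMA_c-\frac{A_a^\perp MA_a^\perp}{n-1},\qquad\sum_aA_a^\perp MA_a^\perp=(n-2)M+\Phi(M),$$

which give

$$\sum_bH_{ab}=\frac{\mathbb 1-A_a}{2(n+\sqrt n)},\qquad\sum_aH_{ab}=\frac{n\Phi(B_b)-B_b}{2(n+\sqrt n)}.$$

Hence Eq. (2) holds with $\eta=(\sqrt n+1)^2/[2(n+\sqrt n)]=\mu(n)$.

For $n=2$, write $A_\pm=(\mathbb 1\pm Z)/2$ with $Z^2=\mathbb 1$. Put $c=\cos\frac\pi8$, $s=\sin\frac\pi8$ and $\eta=\mu(2)$, and take

$$G_{\pm b}=\tfrac12(c\mathbb 1\pm sZ)B_b(c\mathbb 1\pm sZ),\qquad H_{\pm b}=\tfrac{1-\eta}2(s\mathbb 1\mp cZ)B_b(s\mathbb 1\mp cZ).$$

The marginals of $G-H$ are

$$\tfrac12\Big[\eta\mathbb 1\pm\tfrac{2-\eta}{\sqrt2}Z\Big]\qquad\text{and}\qquad[c^2-(1-\eta)s^2]B_b+[s^2-(1-\eta)c^2]ZB_bZ.$$

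They equal $\eta A_\pm$ and $\eta B_b$, because $2-\eta=\sqrt2\,\eta$ and $1-\eta=s^2/c^2$. This proves Theorem 1. ∎

The bound is attained by MUBs on an $n$-dimensional subspace, extended arbitrarily on its complement, since compression to that subspace is a pre-processing. Therefore

$$\chi^{\rm jm}(d;n_A,n_B)=\mu(\min\{n_A,n_B\})\qquad\text{whenever}\quad2\le\min\{n_A,n_B\}\le d.\tag{6}$$

The case $n_A=n_B=2$ was obtained in Ref. [7]. A projective measurement on $\mathbb C^d$ has at most $d$ non-zero elements, so Theorem 1 proves the conjecture of Ref. [1, Sec. IV C 2], even with an arbitrary second measurement.

### B. Fixed dimension

Theorem 1 deteriorates when both measurements have many more than $d$ outcomes. The next bound does not depend on the outcome numbers.

**Theorem 2.** *For every $d\ge3$,*

$$\frac12\Big(1+\frac1{\sqrt{d+1}}\Big)<\chi^{\rm jm}(d)\le\frac12\Big(1+\frac1{\sqrt d}\Big).\tag{7}$$

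The upper bound is Eq. (4). For the lower bound, post-processing monotonicity lets us take $A_a=t_aP_a$ with rank-one projectors $P_a$, so that $\sum_at_a=d$. The map

$$\Psi(M)=\sum_at_a\Big(P_a-\frac{\mathbb 1}d\Big)M\Big(P_a-\frac{\mathbb 1}d\Big)=\sum_at_aP_aMP_a-\frac Md$$

is positive, a fact also used in Ref. [1, Sec. III E 3]. For $\theta\in[0,1]$, put $x=\sqrt{d-2\theta}$ and $y=\sqrt{1-1/d}$, and note that $\Psi(\mathbb 1)=y^2\mathbb 1$. Define the unnormalised positive operators

$$G_{ab}=t_a(xP_a+y\mathbb 1)B_b(xP_a+y\mathbb 1)+\theta^2t_aP_a\Psi(B_b)P_a,$$

$$H_{ab}=t_a(\mathbb 1-\theta P_a)\Psi(B_b)(\mathbb 1-\theta P_a).$$

The terms $P_a\Psi(B_b)P_a$ cancel in the difference, and we find

$$\sum_b(G_{ab}-H_{ab})=(x^2+2xy+2\theta y^2)A_a,$$

$$\sum_a(G_{ab}-H_{ab})=x^2\Big[\Psi(B_b)+\frac{B_b}d\Big]+(2xy+dy^2)B_b-(d-2\theta)\Psi(B_b).$$

These equal $\gamma A_a$ and $\gamma B_b$, while $\sum_{a,b}H_{ab}=\delta\mathbb 1$, where

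$$\gamma=d-\frac{2\theta}d+2xy,\qquad\delta=y^2(d-2\theta+\theta^2).$$

After normalisation we obtain

$$\chi^{\rm jm}(d)\ge\frac\gamma{\gamma+\delta}.\tag{8}$$

It remains to choose $\theta$ so that $\gamma/\delta>(d+2+2\sqrt{d+1})/d$. For $d=3$, the choice $\theta=\frac12$ gives $\gamma=\frac83+\frac4{\sqrt3}$ and $\delta=\frac32$, so $\gamma/\delta>3$.

For $d\ge4$ we take $\theta=1$. The required inequality becomes

$$2(\sqrt\beta-\sqrt\alpha)<d-2,\qquad\text{where}\quad\alpha=d^3(d-1)(d-2),\quad\beta=(d-1)^4(d+1).$$

Since $\beta-\alpha=(d-1)(2d-1)$ and $\sqrt\alpha\ge d(d-1)$, the left-hand side is at most $(\beta-\alpha)/\sqrt\alpha<2$. This proves Theorem 2. ∎

## IV. Most incompatible pairs in high dimensions

We now close the gap in Eq. (7) for large $d$.

**Theorem 3.** *There is an absolute constant $d_0$ such that every pair of measurements in dimension $d\ge d_0$ satisfies*

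$$\eta^{\rm jm}_{A,B}\ge\frac12\Big(1+\frac1{\sqrt d}\Big).\tag{9}$$

*Equality holds if and only if $A$ and $B$ are rank-one and mutually unbiased.*

The proof works with the dual problem. We read a solution of Eq. (3) as a steering functional, in the spirit of Refs. [5, 10, 11], and replace the given measurements by ensembles that are optimal for it. The resulting eigenvector equations make the problem tractable.

### A. Normal form of the dual

**Definition 2.** A *$\kappa$-witness* consists of two finite ensembles of unit vectors, $\{\varphi_a\}$ and $\{\psi_b\}$, with positive probabilities and the same average state $\rho$, together with Hermitian operators $X_a,Y_b$ of norm at most one, such that for all $a,b$

$$X_a\varphi_a=\varphi_a,\qquad Y_b\psi_b=\psi_b,\qquad0\le X_a+Y_b\le(1+\kappa)\mathbb 1.\tag{10}$$

Every pair $(A,B)$ in dimension $d$ gives such a witness, in dimension at most $d$, with $1+\kappa\le2\eta$ and $\eta=\eta^{\rm jm}_{A,B}$. To see this, take an optimal point of Eq. (3) and shift it as in Section II C so that $X_1=0$. All $X_a$ and $Y_b$ are then supported on the support of $N$.

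On this support put $\hat X_a=N^{-1/2}X_aN^{-1/2}$ and $\hat Y_b=N^{-1/2}Y_bN^{-1/2}$, so that $0\le\hat X_a+\hat Y_b\le\mathbb 1$. Consider

$$v=\max\Big\{\sum_a\operatorname{tr}(\hat X_a\sigma_a)+\sum_b\operatorname{tr}(\hat Y_b\tau_b):\ \sigma_a,\tau_b\ge0,\ \sum_a\sigma_a=\sum_b\tau_b,\ \sum_a\operatorname{tr}\sigma_a=1\Big\}.\tag{11}$$

The feasible point

$$\sigma_a=N^{1/2}A_aN^{1/2}/\eta,\qquad\tau_b=N^{1/2}B_bN^{1/2}/\eta\tag{12}$$

shows that $v\ge1/\eta$. Problem (11) is strictly feasible, so duality provides a Hermitian $C$ with $\hat X_a\le C$ and $\hat Y_b\le v\mathbb 1-C$. Define

$$X'_a=\mathbb 1+\tfrac2v(\hat X_a-C),\qquad Y'_b=\mathbb 1+\tfrac2v(\hat Y_b+C-v\mathbb 1).$$

These operators are at most $\mathbb 1$ and satisfy $0\le X'_a+Y'_b\le\frac2v\mathbb 1$, so they are also at least $-\mathbb 1$. For *every* optimal point of Eq. (11), complementary slackness gives $X'_a\sigma_a=\sigma_a$ and $Y'_b\tau_b=\tau_b$.

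Now decompose the $\sigma_a$ and $\tau_b$ into rank-one terms in any way, and give each term its own label. The result is a $\kappa$-witness with $1+\kappa=2/v\le2\eta$.

### B. The minimum and the minimisers

The following statement is proved in the Appendix.

**Proposition.** *There is a $d_0\geq3$ such that, for $d\ge d_0$, every $\kappa$-witness in dimension at most $d$ with $\kappa\le1/\sqrt d$ has dimension exactly $d$ and satisfies*

$$\kappa=1/\sqrt d,\qquad\rho=\mathbb 1/d,\qquad|\langle\varphi_a|\psi_b\rangle|=1/\sqrt d\quad\text{for all }a,b.$$

To deduce Theorem 3, suppose that $\eta=\eta^{\rm jm}_{A,B}\le\mu(d)$. The witness constructed above has $\kappa\le2\eta-1\le1/\sqrt d$. By the Proposition both inequalities are equalities, which proves Eq. (9).

It also follows that $v=1/\eta$, so the point (12) is itself optimal. Applying the Proposition to this point gives $N/\eta=\mathbb 1/d$. It further shows that all rank-one refinements of $A$ and $B$ are mutually unbiased.

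If some $A_a$ had rank at least two, its range would contain a unit vector orthogonal to a given $\psi_b$. Every unit vector in the range of $A_a$ occurs in some rank-one decomposition of $A_a$, so this is impossible. Thus $A$ is rank-one, and likewise $B$.

Conversely, let $A$ and $B$ be rank-one and mutually unbiased, and discard their zero elements. The point

$$X_a=\frac{|\varphi_a\rangle\langle\varphi_a|}{2d},\qquad Y_b=\frac{|\psi_b\rangle\langle\psi_b|}{2d},\qquad N=\frac{1+1/\sqrt d}{2d}\,\mathbb 1$$

from Ref. [1, App. E] is feasible for Eq. (3) and has $\operatorname{tr}N=\mu(d)$. This proves Theorem 3. ∎

This last point is also feasible for the dual of $\eta^{\rm g}$. Hence, for $d\ge d_0$, the two measures have the same minimum and the same minimisers.

### C. Summary

| Pairs considered | Lower bound on $\eta^{\rm jm}$ | Tightness |
|---|---|---|
| One measurement has two outcomes | $2(\sqrt2-1)$ | exact |
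| One measurement has $n\ge3$ outcomes | $\frac12(1+1/\sqrt n)$ | exact if $d\ge n$ |
| One measurement is projective, $d\ge3$ | $\frac12(1+1/\sqrt d)$ | exact |
| All pairs, $d\ge3$ | $\frac12(1+1/\sqrt{d+1})$ | within $\frac14d^{-3/2}$ |
| All pairs, $d\ge d_0$ | $\frac12(1+1/\sqrt d)$ | exact, all minimisers known |

## V. Conclusions

In high dimensions, requiring the noise to be jointly measurable does not change the worst-case robustness of a pair of measurements. The same holds in every dimension $d\ge3$ if one of the measurements has at most $d$ outcomes. Qubits are an exception, since $\mu(2)<\frac12(1+1/\sqrt2)$.

The constant $d_0$ could be extracted from the Appendix. We have not done so, and the value would be very large because the relative errors decay only as $d^{-1/6}$. We have therefore not determined $\chi^{\rm jm}(d)$ exactly for $3\le d<d_0$. We conjecture that Eq. (9) holds there too. A counterexample would need more than $d$ outcomes in both measurements, and could beat MUBs only by less than $\frac14d^{-3/2}$.

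It would also be interesting to treat more than two measurements. For dichotomic ones the two noise models give different minima [7], so the answer should depend on how the number of measurements compares with the number of outcomes.

## Appendix: Proof of the Proposition

The difficulty, compared with $\eta^{\rm g}$, is that only the sums $X_a+Y_b$ are positive. Step 1 gives rough bounds, and Step 2 uses the constraints on the span of $\varphi_a$ and $\psi_b$. Step 3 uses positivity on the complement of this span. Its errors are proportional to a quantity $m$ that vanishes for MUBs, which allows Step 4 to absorb them and reach an exact bound.

Put $\omega=1/\sqrt d$ and assume $\kappa\le\omega$. Throughout, $d$ is sufficiently large and all constants in $O(\cdot)$ are absolute. In particular, they do not depend on the sizes of the ensembles. Compression to the support of $\rho$ preserves Eq. (10), so we take $\rho$ invertible. We write $R=\|\rho\|$ for its operator norm.

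The labels $a$ and $b$ are drawn independently from the two ensembles, with averages $\mathbb E_a$, $\mathbb E_b$ and joint average $\mathbb E$. Let $P_a,Q_b$ be the projectors onto $\varphi_a,\psi_b$, and let $P_a^\perp,Q_b^\perp$ be their complements. Put $\bar X=\mathbb E X_a$ and $\bar Y=\mathbb E Y_b$. For an operator $M$ we abbreviate

$$M_{aa}=\langle\varphi_a|M|\varphi_a\rangle,\qquad M_{bb}=\langle\psi_b|M|\psi_b\rangle,\qquad M_{ab}=\langle\varphi_a|M|\psi_b\rangle.$$

Suppressing the dependence on $(a,b)$, set

$$u=|\langle\varphi_a|\psi_b\rangle|,\qquad k=|\langle\varphi_a|\rho^{-1/2}|\psi_b\rangle|.$$

Then

$$\mathbb E_ak^2=\mathbb E_bk^2=1,\qquad\mathbb E_au^2,\ \mathbb E_bu^2\le R,\qquad\mathbb E\,ku\ge\operatorname{tr}\rho^{3/2}=\omega+\Delta.\tag{A1}$$

The last inequality follows by averaging $ku\ge\operatorname{Re}\langle\varphi_a|\rho^{-1/2}|\psi_b\rangle\langle\psi_b|\varphi_a\rangle$. In terms of the eigenvalues $\lambda_1,\dots,\lambda_d$ of $\rho$, padded with zeros,

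$$\Delta=\sum_{i=1}^d(\sqrt{\lambda_i}-\omega)^2\Big(\sqrt{\lambda_i}+\frac\omega2\Big)\ge0.\tag{A2}$$

### 1. Rough bounds

Let $p=\langle\varphi_a|Y_b|\varphi_a\rangle$ and $q=\langle\psi_b|X_a|\psi_b\rangle$. On the vectors $\varphi_a,\psi_b$, the positive operator $(1+\kappa)\mathbb 1-X_a-Y_b$ has diagonal entries $\kappa-p$ and $\kappa-q$. Its off-diagonal entry has modulus $(1-\kappa)u$.

Averaging $X_a+Y_b\ge0$ over one label gives

$$0\le\kappa-p\le f_a:=\kappa+\bar X_{aa},\qquad0\le\kappa-q\le g_b:=\kappa+\bar Y_{bb}.$$

Consequently

$$(1-\kappa)^2u^2\le f_ag_b,\qquad2(1-\kappa)u\le2\kappa-p-q\le f_a+g_b.\tag{A3}$$

Moreover, $\mathbb E(f_a+\kappa-q)=\mathbb E(g_b+\kappa-p)=2\kappa$. In particular $\mathbb Eg_b\le2\kappa$, and by Eq. (A1),

$$2(1-\kappa)\,\mathbb E(1+k^2)u\le\mathbb E(2\kappa-p-q)+\mathbb E\,k^2(f_a+g_b)=4\kappa.$$

Since $1+k^2=2k+(k-1)^2$, we obtain

$$2(\omega+\Delta)+\mathbb E(k-1)^2u\le\mathbb E(1+k^2)u\le\frac{2\kappa}{1-\kappa}.$$

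Together with $\kappa\le\omega$, this shows that $\omega-\kappa$, $\Delta$ and $\mathbb E(k-1)^2u$ are all $O(\omega^2)$, and that $\mathbb Eu=O(\omega)$.

Eq. (A2) gives $(\sqrt R-\omega)^3\le\Delta$. The Cauchy–Schwarz inequality gives $\mathbb Eu\ge\mathbb E\,ku-[\mathbb E(k-1)^2u\cdot\mathbb Eu]^{1/2}$. Hence

$$R=O(\omega^{4/3}),\qquad\mathbb Eu\ge\omega-O(\omega^{3/2}).\tag{A4}$$

Call $a$ *exceptional* if $\rho_{aa}<\omega^2/4$. We claim that

$$f_a\ge\omega/10\ \text{ for non-exceptional }a,\qquad\Pr(a\text{ exceptional})\le25\Delta/\omega.\tag{A5}$$

The first statement follows by averaging Eq. (A3) over $b$, which gives $(1-\kappa)^2\rho_{aa}\le2\kappa f_a$.

For the second, let $F$ be the spectral projector of $\rho$ for eigenvalues at most $\omega^2/2$. An exceptional $a$ has $F_{aa}>\frac12$. By Markov's inequality, the probability is at most $2\operatorname{tr}(\rho F)\le\omega^2\operatorname{tr}F$. Each eigenvalue counted by $F$ contributes at least $\omega^3/25$ to Eq. (A2), which proves the claim.

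### 2. The span of two vectors

For a fixed pair $(a,b)$, choose phases so that $\langle\varphi_a|\psi_b\rangle=u$. The quadratic form of $X_a+Y_b$ on $\varphi_a\pm\psi_b$ equals $2+p+q\pm4u$.

Positivity for the minus sign gives $u\le(1+\kappa)/2\le\frac23$, so $(1-u^2)^{-1}\le2$. We may thus define the unit vectors

$$\xi=\frac{P_a^\perp\psi_b}{\sqrt{1-u^2}},\qquad\zeta=\frac{Q_b^\perp\varphi_a}{\sqrt{1-u^2}}.$$

The projector onto the span of $\varphi_a$ and $\psi_b$ is $\Pi=P_a+|\xi\rangle\langle\xi|=Q_b+|\zeta\rangle\langle\zeta|$. Define $s$ by

$$2s=\langle\xi|X_a|\xi\rangle+\langle\zeta|Y_b|\zeta\rangle=\frac{p+q-2u^2}{1-u^2}.$$

For the plus sign, the upper constraint in Eq. (10) reads $(1-u)s\le\kappa-u$. It implies

$$s\le\kappa,\qquad(1-\kappa)s\le\kappa-u-\frac{(\kappa-u)^2}{1-u}\le\kappa-u-(\kappa-u)^2.\tag{A6}$$

With Eq. (A4), this gives $\mathbb Es\le O(\omega^{3/2})$.

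We next introduce the weight

$$w=\theta+(1-\theta)k^2,\qquad\theta=\frac12+\frac\kappa8.$$

It satisfies $w\ge(1+k^2)/4\ge(1+k)^2/8$, and we claim that

$$\tfrac\kappa8|1-k^2|\,|\kappa-u|\le\tfrac14(k-1)^2u+w(\kappa-u)^2.$$

If $u\le\kappa/2$, the last term alone suffices. If $u\ge\kappa/2$, the right-hand side is at least

$$\tfrac\kappa8(k-1)^2+\tfrac18(k+1)^2(\kappa-u)^2\ge\tfrac{\sqrt\kappa}4|1-k^2|\,|\kappa-u|,$$

which proves the claim. Now multiply Eq. (A6) by $w$ and use the identity

$$w(\kappa-u)=\tfrac{1+k^2}2\kappa-ku-\tfrac12(k-1)^2u+\tfrac\kappa8(1-k^2)(\kappa-u).$$

We obtain, for every pair $(a,b)$,

$$ku+\tfrac14(k-1)^2u+(1-\kappa)ws\le\tfrac{1+k^2}2\,\kappa.\tag{A7}$$

### 3. The complement of the span

**Lemma.** *There are Hermitian operators $T=\bar X+O(R)$ and $S=\bar X+\bar Y+O(R)$, with errors in operator norm, such that the following holds. Put*

$$m=\operatorname{tr}(\rho S),\qquad h=T_{aa}+(S-T)_{bb},\qquad j=\operatorname{tr}[S(P_aQ_b+Q_bP_a)].$$

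*Then $m\ge0$, and there is a function $e\ge0$ of $(a,b)$ with*

$$2s\ge-h+j-e,\qquad\mathbb Ee=O(Rm),\tag{A8}$$

$$2\,\mathbb Es\ge m-O(Rm),\qquad\mathbb Ej=O(Rm),\qquad\mathbb E|S_{ab}|^2=O(m^2).\tag{A9}$$

*Proof.* We use the norm $\|M\|_\rho=\|\rho^{1/2}M\rho^{1/2}\|_1$, which equals $\operatorname{tr}(\rho M)$ when $M\ge0$. A rank-one operator $|z\rangle\langle z'|$ has norm $\|\rho^{1/2}z\|\,\|\rho^{1/2}z'\|$, and $\|\rho^{1/2}z\|\le\sqrt R$ for a unit vector $z$.

For a fixed Hermitian $M$ we have the following bounds, and their analogues with $a$ and $b$ exchanged:

$$\mathbb E|M_{aa}|\le\|M\|_\rho,\qquad\mathbb E\|\rho^{1/2}M\varphi_a\|^2=\mathbb E|M_{ab}|^2=\operatorname{tr}(\rho M\rho M)\le\|M\|_\rho^2,\tag{A10}$$

$$\mathbb E\|P_a^\perp MP_a^\perp\|_\rho\le4\|M\|_\rho,\qquad\mathbb E\,u^2\big(|M_{aa}|+|\langle\xi|M|\xi\rangle|\big)\le9R\|M\|_\rho.\tag{A11}$$

To verify them, put $M^\sharp=\rho^{-1/2}|\rho^{1/2}M\rho^{1/2}|\rho^{-1/2}$. Then $\pm M\le M^\sharp$ and $\operatorname{tr}(\rho M^\sharp)=\|M\|_\rho$, which gives the first bound. The second compares the Hilbert–Schmidt and trace norms. The third follows from these two on expanding $P_a^\perp MP_a^\perp$. The fourth follows from $|\langle\xi|M|\xi\rangle|\le4(M^\sharp_{aa}+M^\sharp_{bb})$ and Eq. (A1).

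*Choice of $T$ and $S$.* On Hermitian operators, the map

$$T\mapsto\mathbb E\,P_a^\perp TP_a^\perp=T-\rho T-T\rho+\mathbb E\,T_{aa}P_a$$

differs from the identity by at most $3R$ with respect to the operator norm. Hence some $T=\bar X+O(R)$ is mapped to $\mathbb E\,P_a^\perp X_aP_a^\perp=\bar X-\rho$. Define

$$\tilde X_a=P_a^\perp(X_a-T)P_a^\perp,\qquad\tilde Y_b=Q_b^\perp(Y_b+T)Q_b^\perp,\qquad S=\mathbb E\tilde Y_b.$$

Then $\mathbb E\tilde X_a=0$ and $S=\bar X+\bar Y+O(R)$. Let $\nu=\mathbb E\|\tilde X_a\|_\rho+\mathbb E\|\tilde Y_b\|_\rho$.

*Averaged positivity.* With $M=\tilde X_a+P_a^\perp\tilde Y_bP_a^\perp$, Eq. (10) gives

$$0\le(\mathbb 1-\Pi)(X_a+Y_b)(\mathbb 1-\Pi)=M-M|\xi\rangle\langle\xi|-|\xi\rangle\langle\xi|M+\langle\xi|M|\xi\rangle|\xi\rangle\langle\xi|.$$

We average over $b$ and estimate the terms that contain $\xi$.

(i) We can write $\mathbb E_b|\xi\rangle\langle\xi|=P_a^\perp\rho^{1/2}L_a\rho^{1/2}P_a^\perp$ with $0\le L_a\le2\mathbb 1$. Since $\tilde X_aP_a^\perp=\tilde X_a$, this gives $\|\tilde X_a\,\mathbb E_b|\xi\rangle\langle\xi|\|_\rho\le2R\|\tilde X_a\|_\rho$.

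(ii) As $\tilde Y_b\psi_b=0$, we have $\tilde Y_b\xi=-\langle\varphi_a|\psi_b\rangle\tilde Y_b\varphi_a/\sqrt{1-u^2}$. By Cauchy–Schwarz and Eqs. (A1) and (A10),

$$\mathbb E_a\big\|P_a^\perp\tilde Y_b|\xi\rangle\langle\xi|\big\|_\rho\le\sqrt{2R}\;\mathbb E_a\,u\Big(\|\rho^{1/2}\tilde Y_b\varphi_a\|+\sqrt R\,|(\tilde Y_b)_{aa}|\Big)\le3R\|\tilde Y_b\|_\rho.$$

(iii) We have $|\langle\xi|M|\xi\rangle|\le2|(\tilde X_a)_{bb}|+2|(\tilde Y_b)_{aa}|$. The last term therefore has mean norm at most $2R\nu$.

Estimates (i) and (ii) also cover the adjoint terms. The same argument applies with the two sides exchanged, where $\mathbb E\tilde X_a=0$ takes the place of $S$. Thus

$$\tilde X_a+P_a^\perp SP_a^\perp+E_a\ge0,\qquad\tilde Y_b+E'_b\ge0,\qquad\mathbb E\|E_a\|_\rho+\mathbb E\|E'_b\|_\rho=O(R\nu),\tag{A12}$$

where $E_a$ and $E'_b$ are Hermitian and satisfy $E_a\varphi_a=0$ and $E'_b\psi_b=0$.

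*Comparison of $\nu$ with $m$.* The norms of the two positive operators in Eq. (A12) equal their traces against $\rho$. The triangle inequality and Eq. (A11) then give

$$\|S\|_\rho\le\mathbb E\|\tilde Y_b\|_\rho\le m+O(R\nu),\qquad\mathbb E\|\tilde X_a\|_\rho\le8\|S\|_\rho+O(R\nu).$$

Hence $\nu\le9m+O(R\nu)$, and so

$$0\le\|S\|_\rho\le\nu\le10m.$$

Since $\mathbb Ej=2\operatorname{tr}(\rho^2S)$ has modulus at most $2R\|S\|_\rho$, this and Eq. (A10) prove the last two claims in Eq. (A9).

*Bounds on $s$.* Put $2\tilde s=\langle\xi|\tilde X_a|\xi\rangle+\langle\zeta|\tilde Y_b|\zeta\rangle$. The two expressions for $\Pi$ give

$$2s=2\tilde s+T_{bb}-T_{aa}.$$

By Eq. (A12),

$$2\tilde s\ge-\langle\xi|S|\xi\rangle-e',\qquad e'=2|(E_a)_{bb}|+2|(E'_b)_{aa}|,\qquad\mathbb Ee'=O(Rm).\tag{A13}$$

Expanding $\xi$ yields $\langle\xi|S|\xi\rangle=S_{bb}-j+u^2(S_{aa}+\langle\xi|S|\xi\rangle)$. Therefore Eq. (A8) holds with

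$$e=e'+u^2\big(|S_{aa}|+|\langle\xi|S|\xi\rangle|\big),$$

whose mean is $O(Rm)$ by Eq. (A11).

Finally, $2(1-u^2)\tilde s=(\tilde X_a)_{bb}+(\tilde Y_b)_{aa}$ has mean $m$. Eqs. (A13) and (A11) then give

$$2\,\mathbb Es=2\,\mathbb E\tilde s=m+2\,\mathbb E\,u^2\tilde s\ge m-O(Rm).\qquad∎$$

Combining the Lemma with $\mathbb Es\le O(\omega^{3/2})$, Eq. (A1) and $\|\bar X+\bar Y\|\le1+\kappa$, we also have

$$m=O(\omega^{3/2}),\qquad\mathbb E\,k^2h=m,\qquad h=f_a+g_b-2\kappa+O(R),\qquad|j|\le2u|S_{ab}|\le4u.\tag{A14}$$

### 4. Combining the estimates

Let $c=(1-\kappa)(1-\theta)/2$, which lies in $[\frac15,\frac14]$. Consider the function of $(a,b)$

$$\Lambda=ku-\tfrac{1+k^2}2\kappa+(1-\kappa)\theta s-ck^2h+cj.$$

By Eqs. (A1), (A9) and (A14),

$$\mathbb E\Lambda\ge\omega-\kappa+\Delta+\tfrac18(1-\kappa)\kappa m-O(Rm).\tag{A15}$$

We bound $\Lambda$ from above in two regions.

*Pairs with $k\le11$.* Eqs. (A7) and (A8) give

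$$\Lambda\le-\tfrac14(k-1)^2u+c(1-k^2)j+ck^2e.$$

The middle term is at most $6|k-1|\,u\,|S_{ab}|\le\frac14(k-1)^2u+36|S_{ab}|^2$. Hence $\Lambda\le36|S_{ab}|^2+31e$, and these pairs contribute at most $O(m^2+Rm)$ to $\mathbb E\Lambda$.

*Pairs with $k>11$.* We have $(1-\kappa)\theta s\le\kappa/2$ by Eq. (A6), and $u\le f_a+g_b$ by Eq. (A3). Using Eq. (A14) and $k+1\le k^2/10$, we find

$$\Lambda\le(k+1)u-\tfrac15k^2(f_a+g_b)+O(R)k^2\le k^2\Big[O(R)-\tfrac1{10}(f_a+g_b)\Big].$$

By Eqs. (A4) and (A5), this is negative unless $a$ is exceptional. Since $\mathbb E_bk^2=1$, the exceptional labels contribute at most $O(R\Delta/\omega)$.

Comparing with Eq. (A15), we arrive at

$$(\omega-\kappa)+\Delta+\tfrac1{10}\omega m\le O\big(Rm+m^2+R\Delta/\omega\big)=O(\omega^{1/3})\,(\Delta+\omega m).$$

All three terms on the left are non-negative. For large $d$ this forces $\kappa=\omega$, $\Delta=0$ and $m=0$.

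By Eq. (A2), $\rho$ then has $d$ eigenvalues equal to $1/d$, so $k=u/\omega$. The Lemma gives $j=e=0$ and $\mathbb Es\ge0$, as well as $2\,\mathbb E\,k^2s\ge-\mathbb E\,k^2h=0$.

Averaging Eq. (A7) now yields $\mathbb E(k-1)^2u=0$, so every overlap $u$ is either $0$ or $\omega$. Since $\mathbb Eu^2=\operatorname{tr}\rho^2=\omega^2$, every overlap equals $\omega$. This proves the Proposition. ∎
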